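# A short proof and a correction of the Kimoto–Wakayama expansion of the wreath determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Kimoto and Wakayama's *Invariant theory for singular α-determinants* expands the wreath determinant in products of minors indexed by standard rectangular tableaux. Their proof uses Howe duality. We prove the expansion in one page, from the definitions and the pigeonhole principle. The coefficients in the original statement are incorrect unless $n=1$, $k=1$ or $n=k=2$, and we give the correct ones for all $n$ and $k$. The method also reproves their characterization of the $-1/k$-determinant and proves their positive-definiteness conjecture.

## 1. The theorem

Write $[N]=\{1,\dots,N\}$, and let $\nu(\sigma)$ be the number of cycles of $\sigma\in\mathfrak S_N$. The $-1/k$-determinant of an $N\times N$ matrix $M$ is

$$\det\nolimits_k M=\sum_{\sigma\in\mathfrak S_N}(-1/k)^{N-\nu(\sigma)}\prod_{t=1}^N m_{\sigma(t),t}.$$

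Fix $n,k\ge1$ and put $N=kn$. The *wreath determinant* of an $N\times n$ matrix $A$ is $\operatorname{wrdet}A=\det_kA^{[k]}$, where $A^{[k]}$ repeats each column of $A$ $k$ times in succession. We work over $\mathbb C$. The expansions below are polynomial identities, so they hold over every commutative $\mathbb C$-algebra.

A *tableau* is an $n\times k$ array $T=(t_{ij})$ containing each element of $[N]$ once. It is *standard* if its rows and columns increase. We use the following notation.

- $T_0$ is the tableau with entries $(i-1)k+j$, and $R\cong\mathfrak S_k^n$ is the group of permutations preserving each of its rows. The permutation $g_T$ is defined by $g_TT_0=T$.
- A *word* is a map $[N]\to[n]$, and words are ordered lexicographically. The word of $T$ is given by $w_T(t_{ij})=i$. A standard tableau is determined by its word, and we write $T<U$ if $w_T<w_U$.
- $I(T)$ is the $N\times n$ matrix whose $t$-th row is the unit vector $e_{w_T(t)}$.

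Put

$$D_T(A)=\prod_{j=1}^k\det\,(a_{t_{ij},\,p})_{1\le i,p\le n},\qquad s_T=\operatorname{wrdet}I(T),\qquad \varepsilon(T,U)=D_T(I(U)).$$

Thus $\varepsilon(T,U)=0$ if $w_U$ repeats a letter on some column of $T$. Otherwise it is the product of the signs of the $k$ permutations that $w_U$ reads down the columns of $T$.

Theorem 5.3 of [KW] asserts formula (1) below for $s_T$, together with the expansion

$$\operatorname{wrdet}=\sum_{T\text{ standard}}s_T\,D_T.\tag{KW}$$

Statements and numbers from [KW] refer to its arXiv version.

**As printed, (KW) is false.** Take $n=3$ and $k=2$. In increasing order, the five standard tableaux have first columns $135,\,134,\,125,\,124,\,123$. Let $U$ be the last one, so that $I(U)$ has rows $e_1,e_2,e_3,e_1,e_2,e_3$. At $I(U)$ the five $D_T$ take the values $1,0,0,0,1$. So (KW) would give $s_U=s_{T_0}+s_U$, whereas $s_{T_0}=1/8$.

The error lies in [KW, Lemma 5.2], which claims that $\varepsilon(T,U)=0$ for distinct standard tableaux. In fact the matrix $\varepsilon$ is only unitriangular. Here is the corrected theorem.

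**Theorem 1.** *Let $n,k\ge1$.*

**(a)** *For every tableau $T$,*

$$s_T=\sum_{\rho\in R}(-1/k)^{N-\nu(g_T\rho)}.\tag{1}$$

**(b)** *We have*

$$\operatorname{wrdet}=k^{-N}\sum_{\rho\in R}D_{\rho T_0}.\tag{2}$$

**(c)** *There is a unique expansion $\operatorname{wrdet}=\sum_{U\text{ standard}}c_UD_U$. Its coefficients satisfy*

$$c_U=s_U-\sum_{T<U}c_T\,\varepsilon(T,U),\tag{3}$$

*where $T$ is standard. Explicitly, summing over chains of standard tableaux,*

$$c_U=\sum_{r\ge0}(-1)^r\sum_{U_0<\dots<U_r=U}s_{U_0}\prod_{i=1}^r\varepsilon(U_{i-1},U_i).\tag{4}$$

In the example the coefficients are $\frac18,-\frac1{16},-\frac1{16},\frac1{32},-\frac3{32}$. The last is given as $\frac1{32}$ in [KW, Example 5.4]. In Corollary 5.5 and Theorem 6.4 of [KW], $s_T$ should likewise be replaced by $c_T$.

Our second theorem determines when the printed formula holds. It also gives a version that keeps the printed coefficients and is always true.

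**Theorem 2.** **(a)** *Formula (KW) holds if and only if $n=1$, $k=1$ or $n=k=2$.*

**(b)** *Let $f$ be the number of standard tableaux. For all $n,k\ge1$,*

$$\operatorname{wrdet}=\frac f{N!}\sum_{\text{all tableaux }T}s_T\,D_T.$$

## 2. Previous proofs, and what is new

The argument in [KW] does establish that a standard expansion exists, once Lemma 5.2 is weakened to triangularity. It has four stages:

1. An analysis of cycles in cosets shows that $\det_k$ vanishes when $k+1$ columns agree.
2. Column operations show that $\operatorname{wrdet}$ is a relative $GL_n$-invariant.
3. $(GL_{kn},GL_n)$-duality places it in a weight space of an irreducible $GL_{kn}$-module.
4. That weight space is identified with an irreducible $\mathfrak S_{kn}$-module, whose dimension is known to be $f$.

Formula (2) is their Corollary 5.7. Its proof also uses Frobenius reciprocity and a Kostka number.

The simplest later treatment I know is Kimoto's [K]. It shortens the first stage and proves an elementary uniqueness theorem for $\operatorname{wrdet}$ by a double coset calculation, from which (2) follows. It does not treat the standard expansion. To reach that, one must still add the standard basis theorem, usually proved by straightening with Garnir relations [Sa, §§2.5–2.6].

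The proof in Section 3 assumes none of these results. It obtains (2) directly by interchanging two sums, so relative invariance becomes a consequence. A five-line lemma on leading words then does the work of the duality theorem and the dimension count, or of straightening.

The contributions of this note are this proof, the correction with its exact range, and the applications in Section 5. I know of no earlier correction of (KW) or proof of the conjecture treated there. The individual devices are known:

- Identity (5) is a case of [F, Lemma 2.1]. See also [Cr], which credits such identities to McCullagh and Møller.
- Eliminating long decreasing subsequences is the idea of Latyshev's proof of Regev's theorem [L]. Baik and Rains [BR] use it for tensor invariants.
- The labelling in Lemma 3 comes from Seidenberg's proof of the Erdős–Szekeres theorem [Se].
- The triangularity of $\varepsilon$ is classical [Sa, §2.5]. Inverting such a matrix to find coefficients appears in [Cl] and [H].
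- Theorem 2(b) adapts the classical trace computation for Young symmetrizers.

Everything we need from this list is proved below.

## 3. Proof of Theorem 1

Part (a) is just the definition. The product indexed by $\sigma$ in $\operatorname{wrdet}I(T)$ equals $1$ if $w_T\circ\sigma=w_{T_0}$, that is, if $\sigma\in g_TR$. Otherwise it equals $0$.

### Step 1. Colour the cycles

We have $(-1)^{N-\nu(\sigma)}=\operatorname{sgn}\sigma$, and $k^{\nu(\sigma)}$ counts the colourings $\gamma:[N]\to[k]$ with $\gamma\circ\sigma=\gamma$. Hence

$$k^N\det\nolimits_kM=\sum_\gamma\ \sum_{\sigma:\,\gamma\circ\sigma=\gamma}\operatorname{sgn}\sigma\prod_t m_{\sigma(t),t}=\sum_\gamma\prod_{j=1}^k\det M[\gamma^{-1}(j)],\tag{5}$$

where $M[C]$ is the principal submatrix on $C$.

Take $M=A^{[k]}$. If two entries in one row of $T_0$ have the same colour, then one of the minors has two equal columns, and the term vanishes. Each remaining colouring uses every colour once in every row of $T_0$. These colourings correspond bijectively to the elements $\rho\in R$, with $\gamma^{-1}(j)$ the $j$-th column of $\rho T_0$. The corresponding term is $D_{\rho T_0}(A)$. This proves (b).

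### Step 2. Look at the leading word

Let $V$ be the space of multilinear functions $F(a_1,\dots,a_N)$ of the rows of $A$. For a word $w$, put $F(w)=F(e_{w(1)},\dots,e_{w(N)})$. This is the coefficient in $F$ of the monomial $a^w=\prod_ta_{t,w(t)}$. The *leading word* of $F\ne0$ is the least $w$ with $F(w)\ne0$.

Permutations act on $V$ by $(\sigma F)(a_1,\dots,a_N)=F(a_{\sigma(1)},\dots,a_{\sigma(N)})$. Let

$$W=\Big\{F\in V:\ \sum_{\tau\in\mathfrak S(J)}\tau F=0\ \text{ for all }J\subseteq[N]\text{ with }|J|=k+1\Big\},$$

where $\mathfrak S(J)$ consists of the permutations fixing everything outside $J$.

Every $D_T$ lies in $W$. Indeed, two elements of $J$ share a column of $T$, and their transposition negates $D_T$, so the terms cancel in pairs. By (b), $\operatorname{wrdet}\in W$.

**Lemma 3.** *Let $w$ be the leading word of a nonzero $F\in W$. There is a map $\ell:[N]\to[k]$ such that*

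$$p<q\ \text{ and }\ w(p)\ge w(q)\quad\Longrightarrow\quad\ell(p)<\ell(q).\tag{6}$$

*Proof.* Let $\ell(q)$ be the greatest length of a weakly decreasing subsequence of $w$ ending at position $q$. Then (6) holds. Suppose some $\ell(q)>k$, so that $w$ is weakly decreasing on a set $J$ of $k+1$ positions. For $\tau\in\mathfrak S(J)$, the word $w\circ\tau$ either equals $w$ or is smaller, and $F$ vanishes on smaller words. So $0=\sum_\tau F(w\circ\tau)$ is a positive multiple of $F(w)$, a contradiction. ∎

By (6), the map $q\mapsto(w(q),\ell(q))$ from $[N]$ to $[n]\times[k]$ is injective, hence bijective. Writing each $q$ in the cell $(w(q),\ell(q))$ gives a tableau $T$ with $w_T=w$. By (6) again, entries $p<q$ in the same row have $\ell(p)<\ell(q)$, and entries $p<q$ in the same column have $w(p)<w(q)$. Thus *the leading word of every nonzero $F\in W$ is the word of a standard tableau.*

### Step 3. Subtract

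If $T$ is standard, then $D_T$ has leading word $w_T$, and $D_T(w_T)=1$. Indeed, $D_T(w)\ne0$ exactly when $w$ reads a permutation of $1,\dots,n$ down each column. The least such word reads each column in increasing order.

Now let $F\in W$ have leading word $w_T$, with $T$ standard. Then $F-F(w_T)D_T$ lies in $W$, and it is zero or has a larger leading word. There are finitely many words, so the standard $D_T$ span $W$. Their leading words are distinct, so they form a basis.

In particular $\operatorname{wrdet}=\sum_Tc_TD_T$ uniquely. Evaluating at $w_U$ gives

$$s_U=c_U+\sum_{T<U}c_T\,\varepsilon(T,U).$$

This is (3), and iterating it gives (4). Theorem 1 is proved. ∎

**Remark.** Formula (2) immediately gives the multiplication law $\operatorname{wrdet}(AP)=(\det P)^k\operatorname{wrdet}A$ of [KW, Lemma 4.4]. It also gives $R$-invariance and the value $s_{T_0}=(k!)^n/k^N$.

## 4. Proof of Theorem 2

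**(a)** By uniqueness, (KW) holds exactly when $c_U=s_U$ for all standard $U$. If $n=1$ or $k=1$, there is only one standard tableau. If $n=k=2$, there are two, with words $1122$ and $1212$, and $D_{T_0}(1212)=0$. In these cases (3) gives $c_U=s_U$.

In the remaining cases, let $U$ be the standard tableau with word

$$w=\begin{cases}123123\;4^2\cdots n^2&\text{if }k=2,\ n\ge3,\\[2pt] 1^{k-2}\,2\,1\,2^{k-2}\,1\,2\;3^k\cdots n^k&\text{if }k\ge3,\ n\ge2,\end{cases}$$

where exponents denote repetition. We claim that the standard $T$ with $D_T(w)\ne0$ are exactly $T_0$ and $U$. Since $T_0$ is the least standard tableau, (3) then gives $c_U=s_U\pm s_{T_0}\ne s_U$.

Suppose that $w$ ends in $n^k$ and $D_T(w)\ne0$. Then the $k$ largest numbers lie in different columns of $T$, so they form its last row. Deleting this row and these letters leaves $D_T(w)$ unchanged. So it suffices to take $n=3$ in the first case and $n=2$ in the second. The first case was checked in Section 1.

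In the second case, $w$ has the letter $1$ exactly at positions $1,\dots,k-2,\ k,\ 2k-1$. Direct evaluation gives $D_{T_0}(w)=-1$ and $D_U(w)=1$.

Conversely, let $T$ be standard with $D_T(w)\ne0$. Its last column is $(p,2k)$ with $p\ge k$ and $w(p)=1$. If $p=k$, then $T=T_0$. Otherwise $p=2k-1$, and the preceding column is $(q,2k-2)$ with $q\ge k-1$ and $w(q)=1$. This forces $q=k$. Finally, $1,\dots,k-2$ lie in different columns, hence in the first row. So $T=U$, and the claim follows.

**(b)** Define $L:W\to W$ by

$$LF=\sum_{\text{all }T}F(w_T)\,D_T.$$

Each summand is a rank-one operator of trace $D_T(w_T)=1$, so $\operatorname{tr}L=N!$. Also $L$ commutes with $\mathfrak S_N$, because $\sigma D_T=D_{\sigma T}$ and $(\sigma F)(w_{\sigma T})=F(w_T)$.

Hence $LD_{T_0}$, like $D_{T_0}$, is alternating in the $n$ vectors indexed by each column of $T_0$. An alternating $n$-linear form on $\mathbb C^n$ is a multiple of the determinant, so $LD_{T_0}=hD_{T_0}$ for a scalar $h$. Applying permutations gives $LD_T=hD_T$ for every $T$. By Step 3, $L$ is therefore multiplication by $h$ on a space of dimension $f$. So $h=N!/f$. Now take $F=\operatorname{wrdet}$. ∎

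## 5. Two further consequences

### The characterization of $\det_k$

Theorem 3.1 of [KW] is proved there from the Matsumoto–Wakayama irreducible decomposition [MW]. It too follows from colouring and Lemma 3.

Neither the definitions of $V$ and $W$ nor Lemma 3 used the relation $N=kn$. In this subsection only, let $N$ and $k$ be arbitrary, and take $n=N$. Let $GL_N$, and hence $\mathfrak{gl}_N$, act on $V$ through $A\mapsto AP$.

**Corollary 4** ([KW, Theorem 3.1]). *We have $W=\mathcal U(\mathfrak{gl}_N)\cdot\det_k$.*

The statement in [KW] uses columns instead of rows, which is equivalent because $\det_k$ is invariant under transposition. It also imposes the relations for $|J|>k+1$, which follow from ours by summing over cosets.

*Proof.* Consider the following operators on $V$:

$$Z=\sum_\sigma\operatorname{sgn}(\sigma)\,k^{\nu(\sigma)}\sigma=\sum_{\gamma:[N]\to[k]}Z_\gamma,\qquad Z_\gamma=\sum_{\sigma:\,\gamma\circ\sigma=\gamma}\operatorname{sgn}(\sigma)\,\sigma.$$

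The group $GL_N$ is connected and is dense in the space of matrices. So the cyclic module is spanned by the functions $A\mapsto\det_k(AP)$, with $P$ arbitrary. We have $k^N\det_k(AP)=(ZF_P)(A)$, where $F_P(A)=\prod_t(AP)_{tt}$. The $F_P$ include all the monomials $a^w$, so the cyclic module equals $ZV$.

Declare the monomials orthonormal. Each $Z_\gamma$ is then a positive multiple of an orthogonal projection, so $\ker Z=\bigcap_\gamma\ker Z_\gamma$. Taking orthogonal complements gives $ZV=\sum_\gamma Z_\gamma V$.

Among any $k+1$ positions, two share a colour. Hence $Z_\gamma V\subseteq W$, as in Step 2. Conversely, let $F\in W$ have leading word $w$, and take $\ell$ from Lemma 3. By (6), $w$ increases strictly on each colour class of $\ell$. So $Z_\ell a^w$ has leading word $w$, with coefficient $1$. Subtracting as in Step 3 shows that $F\in\sum_\gamma Z_\gamma V$. ∎

### The positivity conjecture

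Return to $N=kn$. The spherical function of [KW, §7] is $\varphi(g)=s_{gT_0}/s_{T_0}$.

**Corollary 5** ([KW, Conjecture 7.8]). *The matrix $\Xi=\big(\varphi(g_T^{-1}g_U)\big)$, indexed by standard tableaux $T$ and $U$, is positive definite.*

*Proof.* Apply (2) and relabel the tableaux by $g_T$. This gives the first equality in

$$(k!)^n\,\varphi(g_T^{-1}g_U)=\sum_{Q:\ w_Q=w_T}\varepsilon(Q,U)=\sum_{Q\text{ with increasing columns}}\varepsilon(Q,T)\,\varepsilon(Q,U).$$

For the second, note that the product $\varepsilon(Q,T)\varepsilon(Q,U)$ is unchanged by reordering entries within the columns of $Q$. Moreover, $\varepsilon(Q,T)\ne0$ exactly when some such reordering has word $w_T$. That reordering is unique, and it makes the first factor equal to $1$.

Thus $(k!)^n\,\Xi=B^{\mathsf T}B$ for the real matrix $B=(\varepsilon(Q,T))$. By Step 3, the rows of $B$ indexed by standard $Q$ form a unitriangular square matrix. So $B$ has independent columns, and $\Xi$ is positive definite. ∎
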